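\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\dep}{\operatorname{dep}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Growing lattice paths with uniform marginals\\ and the widths of the Dyck and Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

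\begin{document}
\maketitle

\begin{abstract}
We estimate the size of the largest antichain in two classical lattices on Catalan objects. For Dyck paths ordered by inclusion it is asymptotic to the size of the largest rank, hence to an explicit multiple of $4^nn^{-3}$. For the Tamari lattice it has order $4^nn^{-9/4}$.

Both upper bounds come from a random growth of lattice paths which adds many boxes at once but keeps uniform marginals. For the Dyck lattice we also prove that a Gaussian bridge above a wall, conditioned on its area, increases stochastically with the area. The lower bound for the Tamari lattice comes from a new monotone statistic of binary trees with small variance.
\end{abstract}

\section{Introduction}

A \textit{path} is a finite word $x$ in the letters $\sU$ and $\sD$, read as steps $+1$ and $-1$ from a given initial height. We write $x(t)$ for its height after $t$ steps. Paths with the same length and the same endpoints are ordered pointwise. In this order $x'$ covers $x$ if it is obtained from $x$ by replacing a factor $\sD\sU$ with $\sU\sD$. Such paths are boundaries of Young diagrams in a rectangle, so we call this operation \textit{adding a box}.

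The non-negative paths of length $2n$ from $0$ to $0$ form the \textit{Dyck lattice} $\CD_n$, also known as the Stanley lattice. It is graded by the number of boxes, and it is dual to the interval of Young's lattice below a staircase. The \textit{Tamari lattice} $\CT_n$ consists of the plane binary trees with $n$ internal nodes. Its covering relations are the \textit{rotations}, which replace a subtree $((T_1,T_2),T_3)$ with $(T_1,(T_2,T_3))$. Both lattices have $\Cat_n\sim4^n/(\sqrt\pi\,n^{3/2})$ elements.

The \textit{width} of a poset is the size of its largest antichain. A graded poset is \textit{Sperner} if its width equals the size of its largest rank. Stanley \cite{Stanley} proved that the lattice of all paths with given length and endpoints is Sperner. Simion and Ullman \cite{SU} proved the same for the third Catalan lattice, that of noncrossing partitions, whose width therefore has order $\Cat_nn^{-1/2}$.

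\smallskip

Much less is known about $\CD_n$ and $\CT_n$. Boldi and Vigna \cite{BV} list the width of the Dyck lattice and its Sperner property as open problems, in an isomorphic setting. For the related question of rank unimodality see \cite{Stanton,Ferrari}. The Tamari lattice is not graded, so it does not even offer a candidate for the largest antichain; its long chains were studied in \cite{Early}. The Dyck order extends the Tamari order, which extends the order on noncrossing partitions \cite{BB}. Together with the size of the largest rank of $\CD_n$ this gives
\[
c\Cat_nn^{-3/2}\le\wid(\CD_n)\le\wid(\CT_n)\le C\Cat_nn^{-1/2},
\]
and we know of no better estimates in the literature. Here and below $c$ and $C$ are positive constants which may change from line to line.

In this paper we prove (Theorems \ref{th:dyck} and \ref{th:tamari}) that
\[
\wid(\CD_n)\sim\frac{\|f\|_\infty}{\sqrt2}\,\frac{\Cat_n}{n^{3/2}},
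\qquad
\wid(\CT_n)\asymp\frac{\Cat_n}{n^{3/4}},
\]
where $f$ is the density of the area under the standard Brownian excursion. The first formula shows that $\CD_n$ is Sperner up to a factor $1+o(1)$. We do not prove the exact Sperner property, and we do not find the constant for $\CT_n$.

The classical way to bound an antichain, due to Lubell \cite{Lubell}, uses a random maximal chain which is uniform on every rank. No such chain is available here. We use instead a growth with uniform marginals, as does Yakubovich \cite{Yak}, who met the same obstacle for integer partitions. He let the diagram grow by whole blocks, required uniformity only on the levels that are visited, computed the visit probabilities, and then compared different levels on upper order ideals. His blocks are rectangles, and his construction relies on the independence of part counts, which a staircase destroys. Our blocks are ribbons, and our levels are defined by the heights of the path at finitely many times.

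Two more ingredients have predecessors. Proposition \ref{prop:efron} is a version, for dependent variables, of Efron's monotonicity theorem \cite{Efron}. The construction of large antichains from a monotone statistic with small variance goes back to Alekseev and Engel, see \cite{Engel}, and was used for set partitions by Canfield and Harper \cite{CH}.

\smallskip

Section \ref{sec:ribbon} introduces the ribbon growth and counts its visits. Section \ref{sec:gauss} deals with the Gaussian limit of the levels. The Dyck lattice is treated in Section \ref{sec:dyck} and the Tamari lattice in Section \ref{sec:tamari}; the latter does not depend on Sections \ref{sec:gauss} and \ref{sec:dyck}. Some open questions are collected in Section \ref{sec:remarks}. Appendix \ref{sec:appA} contains an estimate for random trees, and Appendix \ref{sec:appB} lists the notation.

\section{Ribbon growth and its visit counts}\label{sec:ribbon}

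Fix integers $\ell\ge1$ and $m\ge2$, and let $\Omega$ be the set of all paths of length $m\ell$ between two given heights. No positivity is required in this section. The \textit{grid vector} of $x\in\Omega$ is
\[
y(x)=\bigl(x(\ell),x(2\ell),\dots,x((m-1)\ell)\bigr),
\]
and the sets $\Omega_y=\{x:y(x)=y\}$ are our \textit{levels}. We denote the two given heights by $y_0$ and $y_m$, and the unit vectors of $\BR^{m-1}$ by $e_i$.

For $1\le i\le m-1$, the $i$-th \textit{window} consists of the $2\ell$ letters between the times $(i-1)\ell$ and $(i+1)\ell$. We number its positions $1,\dots,2\ell$. A \textit{move} in this window is a triple $(x,s,s')$ such that $s\le\ell<s'$ and $x$ has $\sD$ in position $s$ and $\sU$ in position $s'$. Its \textit{result} $x'$ is obtained by exchanging these two letters. Thus $x'$ is $x$ with a ribbon of $s'-s$ boxes added, and $y(x')=y(x)+2e_i$. The number of moves starting at a path of $\Omega_y$ is
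\[
d_i(y)=\tfrac14(\ell-y_i+y_{i-1})(\ell+y_{i+1}-y_i)\le\ell^2.
\]

\begin{proposition}\label{prop:uniform}
Suppose that $\Omega_y$ is non-empty and $d_i(y)>0$. If $x$ is uniform on $\Omega_y$, and a move in window $i$ is chosen uniformly among those starting at $x$, then its result is uniform on $\Omega_{y+2e_i}$.
\end{proposition}

\begin{proof}
All moves starting in $\Omega_y$ are equally likely. A path of $\Omega_{y+2e_i}$ is the result of one move for each choice of a $\sU$ in the first half of the window and a $\sD$ in the second half. The number of such choices depends only on $y$.
\end{proof}

We split a move into adjacent transpositions, as is customary for exclusion processes \cite{KL}. First slide the $\sD$ from position $s$ to position $s'$. Then slide the chosen $\sU$, which is now in position $s'-1$, to position $s$. Each transposition either adds a box or changes nothing. The distinct paths met on the way form an increasing chain from $x$ to $x'$, which we call the \textit{trajectory} of the move. We say that the move \textit{visits} all paths of its trajectory except $x$.

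A path $z$ has a \textit{peak} at $t$ if positions $t,t+1$ of the window carry $\sU\sD$. Let
\begin{equation}\label{W}
W_i(z)=\sum_{\text{peaks }t}\min\{t,\ell\}\,\bigl(2\ell-\max\{t+1,\ell\}\bigr).
\end{equation}

\begin{lemma}\label{lem:visits}
Every $z\in\Omega$ is visited by at least $W_i(z)$ moves in window $i$.
\end{lemma}

\begin{proof}
Take a peak $t$ of $z$, and any positions $s\le\min\{t,\ell\}$ and $s'>\max\{t+1,\ell\}$.

If $z$ has $\sU$ in position $s'$, obtain $x$ from $z$ by sliding the $\sD$ from $t+1$ back to $s$. If $z$ has $\sD$ in position $s'$, obtain $x$ by first sliding the $\sU$ from $t$ to $s'-1$ and then sliding the $\sD$ from $s'$ to $s$.

In both cases $(x,s,s')$ is a move, and its trajectory enters $z$ by creating the peak at $t$. A trajectory enters $z$ at most once, so different triples $(t,s,s')$ give different moves.
\end{proof}

For most paths this count hardly depends on the path. Call window $i$ of $z$ \textit{regular} if $W_i(z)\ge\ell^3/4-2\ell^{11/4}$. For a uniform word of length $2\ell$ the mean of \eqref{W} is $\ell^2(\ell-1)/4$, and changing one letter changes \eqref{W} by at most $2\ell^2$. By the bounded differences inequality \cite{McD},
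\begin{equation}\label{irregular}
\text{at most $4^\ell\ee^{-\sqrt\ell/4}$ words of length $2\ell$ are irregular.}
\end{equation}

We now compare neighboring levels on an upper order ideal.

\begin{lemma}\label{lem:ideal}
Let $A\subset\Omega$ be an antichain, let $\CU$ be the upper order ideal generated by $A$, and put $u(y)=|\CU\cap\Omega_y|/|\Omega_y|$. For every function $g\ge0$,
\begin{equation}\label{main-ineq}
\sum_{z\in A}W_i(z)\min\{g(y(z)),\,g(y(z)-2e_i)\}
\le\sum_y g(y)\,d_i(y)\,|\Omega_y|\,\bigl(u(y+2e_i)-u(y)\bigr).
\end{equation}
The last sum is over $y$ with $d_i(y)|\Omega_y|>0$, and all its terms are non-negative.
\end{lemma}

\begin{proof}
A trajectory from $x$ to $x'$ visits $A$ at most once. If it does, then $x\notin\CU$ and $x'\in\CU$. So the number of its visits to $A$ is at most $\mathbf 1_{\CU}(x')-\mathbf 1_{\CU}(x)$.

Multiply this inequality by $g(y(x))$ and sum over all moves in window $i$. Proposition \ref{prop:uniform} turns the right-hand side into that of \eqref{main-ineq}. For the left-hand side use Lemma \ref{lem:visits}, and note that a move which visits $z$ starts on level $y(z)$ or $y(z)-2e_i$.
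\end{proof}

\begin{corollary}\label{cor:box}
Let $w(h,k)$ be the width of the poset of paths of length $h\ge1$ from $0$ to $k$. Then
\[
\max_kw(h,k)\le C\,2^hh^{-2},\qquad\sum_kw(h,k)\le C\,2^hh^{-3/2}.
\]
\end{corollary}

\begin{proof}
By fixing the last letter if necessary we may assume that $h=2\ell$, and we may assume that $\ell$ is large. Apply Lemma \ref{lem:ideal} with $m=2$ and $g=1$. The increments of $u$ add up to at most $1$, so the right-hand side of \eqref{main-ineq} is at most $\ell^2\max_y|\Omega_y|$. The usual estimate for binomial coefficients gives $|\Omega_y|\le C4^\ell\ell^{-1}\ee^{-ck^2/\ell}$. Each regular path of $A$ contributes at least $\ell^3/5$ to the left-hand side. With \eqref{irregular} we obtain
\[
w(2\ell,k)\le C4^\ell\ell^{-2}\ee^{-ck^2/\ell}+4^\ell\ee^{-\sqrt\ell/4},
\]
and both claims follow.
\end{proof}

\begin{remark*}
Corollary \ref{cor:box} also follows from Stanley's theorem and the asymptotics of Gaussian binomial coefficients. The advantage of \eqref{main-ineq} is that it is local in $y$, so it can be combined with a wall.
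\end{remark*}

\section{Gaussian bridges with prescribed area}\label{sec:gauss}

Fix $m\ge3$, $\tau>0$ and $a,b\in\BR$, and write $d=m-1$. Let $\gamma$ be the joint density of the values, at times $\tau,2\tau,\dots,d\tau$, of a Brownian bridge from $a$ to $b$ of duration $m\tau$. Thus
\[
\gamma(y)\propto\exp\Bigl(-\frac1{2\tau}\sum_{i=0}^{m-1}(y_{i+1}-y_i)^2\Bigr),\qquad y_0=a,\quad y_m=b.
\]
The \textit{area} of $y\in\BR^d$ is $S(y)=\tau\sum_{i=1}^dy_i$.

Restrict the measure $\gamma(y)\,dy$ to the orthant $\BR_+^d$, without normalizing it. Let $\varphi_m=\varphi_m^{a,b}$ be the density of its image under $S$. For $s>0$ let $\mu_s$ be its conditional law given $S=s$, that is, the probability measure on the simplex $\BR_+^d\cap\{S=s\}$ with density proportional to $\gamma$.

In this model one can grow with exact marginals from any area to any larger one.

\begin{proposition}\label{prop:efron}
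For $0<s<s'$ there is a coupling of $Y\sim\mu_s$ and $Y'\sim\mu_{s'}$ such that $Y_i\le Y_i'$ for all $i$.
\end{proposition}

\begin{proof}
Replace the wall with a penalty, by setting
\[
V_k(y)=-\log\gamma(y)+k\sum_{i=1}^d\min\{y_i,0\}^2.
\]
This function is strongly convex and has a Lipschitz gradient. Let $\Pi$ be the orthogonal projection onto $\{S=0\}$. The diffusion
\[
dY=-\Pi\nabla V_k(Y)\,dt+\sqrt2\,\Pi\,dB
\]
preserves $S$. On each hyperplane $\{S=s\}$ its law converges to the measure with density proportional to $\ee^{-V_k}$.

Run two copies $Y$ and $Y'$ with the same Brownian motion $B$, starting from the constant vectors with areas $s$ and $s'$. Their difference $w=Y'-Y$ satisfies
\[
\nabla V_k(Y')-\nabla V_k(Y)=(Q+\Delta_t)w.
\]
Here $Q$ is the tridiagonal matrix with $2/\tau$ on the diagonal and $-1/\tau$ next to it, and $\Delta_t$ is a diagonal matrix with entries in $[0,2k]$. The column sums $c_j(t)$ of $Q+\Delta_t$ are non-negative, and
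\[
\frac{dw_i}{dt}=-\sum_j(Q+\Delta_t)_{ij}\,w_j+\frac1d\sum_jc_j(t)\,w_j.
\]
This linear system has bounded coefficients, and all its off-diagonal coefficients are non-negative. Hence it preserves $\BR_+^d$, and $Y\le Y'$ at all times.

Now let $t\to\infty$ and then $k\to\infty$. The two marginals converge to $\mu_s$ and $\mu_{s'}$, and any weak limit point of the couplings is as required.
\end{proof}

The next lemma is a continuous form of Lubell's argument. The measure $\alpha$ plays the part of an antichain, and the function $u$ that of the ideal it generates.

\begin{lemma}\label{lem:continuous}
Let $u:\BR^d\to[0,1]$ be measurable, and let $\alpha$ be a finite measure with compact support in $(0,\infty)^d$. If $\partial_iu\ge\frac\tau2\alpha$ in the sense of distributions for every $i$, then
\[
\int\gamma\,d\alpha\le2\|\varphi_m\|_\infty.
\]
\end{lemma}

\begin{proof}
After convolution with a mollifier we may assume that $u$ is smooth and that $\alpha$ is a smooth function supported in $\BR_+^d$.

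Take $Y\le Y'$ from Proposition \ref{prop:efron}. The increments $Y'_i-Y_i$ are non-negative and add up to $(s'-s)/\tau$. Integrating $\nabla u$ along the segment from $Y$ to $Y'$ gives
\[
u(Y')-u(Y)\ge\frac{s'-s}2\,\min\{\alpha(y):|y-Y|\le(s'-s)/\tau\}.
\]
So the function $F(s)=\int u\,d\mu_s$ does not decrease, and $F'(s)\ge\frac12\int\alpha\,d\mu_s$ for almost all $s$. Since $0\le F\le1$,
\[
\int\gamma\alpha\,dy=\int_0^\infty\varphi_m(s)\int\alpha\,d\mu_s\,ds
\le2\|\varphi_m\|_\infty\int_0^\infty F'(s)\,ds\le2\|\varphi_m\|_\infty.\qedhere
\]
\end{proof}

We return to discrete paths.

\begin{proposition}\label{prop:fiber}
Fix $0<\eta<R$. Let $N\to\infty$ and $\ell/N\to\tau$, and let the endpoints of the paths in $\Omega$, divided by $\sqrt N$, tend to $a$ and $b$. Let $A\subset\Omega$ be an antichain, depending on $N$, in which every path has only regular windows and a grid vector in $\sqrt N\,[\eta,R]^d$. Then
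\[
\limsup_{N\to\infty}N^{3/2}\frac{|A|}{|\Omega|}\le2\|\varphi_m^{a,b}\|_\infty.
\]
\end{proposition}

\begin{proof}
The points $y/\sqrt N$ lie on a lattice whose cells have volume $v_N=(2/\sqrt N)^d$. Put
\[
\alpha_N=N^{3/2}v_N\sum_y\frac{|A\cap\Omega_y|}{|\Omega_y|}\,\delta_{y/\sqrt N}.
\]
Let $u_N$ be the step function equal to $u(y)$ on the cell of $y/\sqrt N$, with $u$ as in Lemma \ref{lem:ideal}.

For a non-negative $G\in C^1_c(\BR^d)$ apply \eqref{main-ineq} with $g(y)=G(y/\sqrt N)/|\Omega_y|$. Uniformly for bounded $y/\sqrt N$ we have $d_i(y)\sim\ell^2/4$ and $|\Omega_{y-2e_i}|\sim|\Omega_y|$. Moreover $W_i\ge(1-o(1))\ell^3/4$ on $A$. Multiply \eqref{main-ineq} by $2\sqrt N\,v_N/\ell^2$ and sum by parts. The result is
\begin{equation}\label{weak-form}
\bigl(1-o(1)\bigr)\frac\tau2\int\min\bigl\{G(y),G(y-2e_i/\sqrt N)\bigr\}\,\alpha_N(dy)\le-\int u_N\,\partial_iG\,dy+o(1).
\end{equation}

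The measures $\alpha_N$ are supported in $[\eta,R]^d$. Taking $G=1$ on a neighborhood of this cube shows that their masses are bounded. So every subsequence has a further subsequence along which $\alpha_N\to\alpha$ weakly and $u_N\to u$ in the weak-$*$ topology of $L^\infty$. By \eqref{weak-form} the limits satisfy the assumptions of Lemma \ref{lem:continuous}.

Finally, $|\Omega_y|/|\Omega|\sim\gamma(y/\sqrt N)v_N$ uniformly on the cube, by the de Moivre--Laplace theorem. Hence $N^{3/2}|A|/|\Omega|\to\int\gamma\,d\alpha\le2\|\varphi_m\|_\infty$ along the subsequence.
\end{proof}

\section{The width of the Dyck lattice}\label{sec:dyck}

Let $\exc$ be the standard Brownian excursion on $[0,1]$. The law of $\int_0^1\exc(t)\,dt$ is known as the Airy distribution. It has a bounded continuous density $f$, given by an explicit series; see \cite{Janson}.

\begin{thm}\label{th:dyck}
Let $M_n$ be the size of the largest rank of $\CD_n$. As $n\to\infty$,
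\[
\wid(\CD_n)\sim M_n\sim\frac{\|f\|_\infty}{\sqrt{2\pi}}\,\frac{4^n}{n^3}.
\]
\end{thm}

We first collect three standard facts.

\begin{enumerate}
\item[(i)] After diffusive scaling, a uniform Dyck path converges in law to $\exc$ \cite{Kaigh}. There are $O(2^k/\sqrt k)$ non-negative paths of length $k$ starting at $0$. A uniform such path converges to the Brownian meander, which is positive at all positive times \cite{Iglehart}.

\item[(ii)] Let $0<\delta\le1/4$, and let $\mathcal F_\delta$ be generated by the values of $\exc$ outside $(\delta,1-\delta)$. Given $\mathcal F_\delta$, the middle part of $\exc$ is a Brownian bridge from $a=\exc(\delta)$ to $b=\exc(1-\delta)$ conditioned to stay positive, that is, a three-dimensional Bessel bridge. It converges in law to $\exc$ as $a,b,\delta\to0$. Write $p(a,b)$ for the probability that the unconditioned bridge stays positive. The joint density of $(a,b)$ is $p(a,b)$ times an integrable function, so $\BE[1/p(a,b)]<\infty$. See \cite[Ch.~XI, XII]{RY}.

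\item[(iii)] Marginals and weak limits of log-concave measures are log-concave \cite{Prekopa}. If log-concave functions $f_k$ on $\BR$ converge weakly, as finite measures, to a bounded non-zero density $f_\infty$, then $\limsup\|f_k\|_\infty\le\|f_\infty\|_\infty$.
\end{enumerate}

To see the last claim, fix two disjoint compact intervals of positive $f_\infty$-mass. For large $k$ each contains a point where $f_k\ge c$. Suppose that $f_k(x_k)\ge M>\|f_\infty\|_\infty$. One of the two points is at distance bounded below from $x_k$. By log-concavity $f_k$ then exceeds a constant larger than $\|f_\infty\|_\infty$ on an interval of fixed length. This contradicts the uniform convergence of the distribution functions.

\smallskip

The plan of the proof is as follows. We freeze the two ends of the Dyck path, where it is close to the wall. In the middle we retain the wall only at the grid times and apply Proposition \ref{prop:fiber}. Then we refine the grid, and finally we shrink the ends.

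\begin{proof}[Proof of Theorem \ref{th:dyck}]
Put $N=2n$. The rank of $x\in\CD_n$ is $\frac12(\sum_tx(t)-n)$. By (i), twice the rank of a uniform path, divided by $N^{3/2}$, converges in law to the density $f$. Averaging over the ranks in a short interval gives
\[
M_n\ge\bigl(2\|f\|_\infty-o(1)\bigr)\Cat_nN^{-3/2}.
\]
Since $M_n\le\wid(\CD_n)$, it remains to prove that
\begin{equation}\label{goal}
L:=\limsup_{n\to\infty}N^{3/2}\frac{\wid(\CD_n)}{\Cat_n}\le2\|f\|_\infty.
\end{equation}

Fix $\delta\in(0,1/4)$ and $m\ge3$, and set
\[
\tau=(1-2\delta)/m,\qquad\ell=\lfloor\tau N\rfloor,\qquad t_j=\lfloor\delta N\rfloor+j\ell\quad(0\le j\le m).
\]
Let $A$ be a largest antichain of $\CD_n$.

\smallskip
\textit{Removing exceptional paths.} By \eqref{irregular}, at most $m4^n\ee^{-\sqrt\ell/4}$ paths have an irregular window between $t_0$ and $t_m$.

Next we count the paths $x\in A$ with $x(t_j)\notin[\eta\sqrt N,R\sqrt N]$ for a given $j$. Choose a window $i\ne j$, and fix the path outside $(t_{i-1},t_{i+1})$. By Corollary \ref{cor:box}, at most $C4^\ell\ell^{-2}$ of its completions belong to $A$. The fixed part consists of two non-negative paths starting at $0$, the second one read backwards, and one of them determines $x(t_j)$. By (i) the number of paths in question is at most
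\[
\bigl(\varepsilon(\eta,R)+o(1)\bigr)4^nN^{-3},
\]
where $\varepsilon(\eta,R)\to0$ as $\eta\to0$ and $R\to\infty$, for fixed $\delta$ and $m$.

Let $A'$ be what is left of $A$ after removing both kinds of paths, for all $j$. Since $\Cat_nN^{-3/2}\asymp4^nN^{-3}$, the removed paths contribute at most $Cm\,\varepsilon(\eta,R)$ to $L$.

\smallskip
\textit{Conditioning on the ends.} Choose a uniform Dyck path, and condition on its parts before $t_0$ and after $t_m$. Let $\Omega$ be the set of all paths of length $m\ell$ which join these two parts, and let $\Omega^+$ be the set of non-negative ones. The middle parts which give an element of $A'$ form an antichain $A''\subset\Omega$, and
\[
\frac{|A'|}{\Cat_n}=\BE\,\frac{|A''|}{|\Omega^+|}.
\]
The set $A''$ is empty unless both rescaled endpoints lie in $[\eta,R]$. If they converge to $(a,b)$ in this range, then $|\Omega^+|/|\Omega|\to p(a,b)>0$, and Proposition \ref{prop:fiber} applies to $A''$.

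The norm $\|\varphi_m^{a,b}\|_\infty$ is at most the maximum of the density of $S$ under $\gamma$. The latter is Gaussian with variance $(1-2\delta)^3(1-m^{-2})/12$. Hence
\begin{equation}\label{uniform-bound}
\|\varphi_m^{a,b}\|_\infty\le C\quad\text{for all }a,b,m\text{ and }\delta\le1/4.
\end{equation}
By compactness, $N^{3/2}|A''|/|\Omega^+|$ is bounded uniformly in $N$ and in the ends. By (i) we may realize the rescaled endpoints so that they converge almost surely to $(a,b)=(\exc(\delta),\exc(1-\delta))$. Apply Fatou's lemma, and then let $\eta\to0$ and $R\to\infty$. We obtain
\begin{equation}\label{Lm}
L\le2\,\BE\bigl[\|\varphi_m^{a,b}\|_\infty/p(a,b)\bigr].
\end{equation}

\smallskip
\textit{Refining the grid.} Let $X_\delta$ be the maximum of the conditional density of $\int_0^1\exc(t)\,dt$ given $\mathcal F_\delta$. The area over the two ends is $\mathcal F_\delta$-measurable. So $X_\delta$ is also the maximum of the density of the area under the positive bridge in (ii).

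As $m\to\infty$, the log-concave functions $\varphi_m^{a,b}/p(a,b)$ converge weakly to that density, because the bridge is continuous and its minimum is almost surely non-zero. Fact (iii), together with \eqref{uniform-bound}, \eqref{Lm} and $\BE[1/p(a,b)]<\infty$, now gives $L\le2\,\BE X_\delta$.

\smallskip
\textit{Shrinking the ends.} By (ii) and (iii), $\limsup_{\delta\to0}X_\delta\le\|f\|_\infty$ almost surely. The conditional density given $\mathcal F_\delta$ is an average of conditional densities given $\mathcal F_{1/4}$, so
\[
X_\delta\le\BE[X_{1/4}\mid\mathcal F_\delta].
\]
The variable $X_{1/4}$ is integrable, since it is at most $C/p(\exc(1/4),\exc(3/4))$. Thus the family $(X_\delta)$ is uniformly integrable, and $\limsup_{\delta\to0}\BE X_\delta\le\|f\|_\infty$. This proves \eqref{goal}.
\end{proof}

\section{Antichains in the Tamari lattice}\label{sec:tamari}

\begin{thm}\label{th:tamari}
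There are constants $c,C>0$ such that for all $n\ge1$
\[
c\,4^nn^{-9/4}\le\wid(\CT_n)\le C\,4^nn^{-9/4}.
\]
\end{thm}

The exponent has a simple origin. The branch from the root to a typical leaf has about $\sqrt n$ turns, and rotations along it add boxes to the word of turns. Corollary \ref{cor:box} then bounds the density of an antichain by $(\sqrt n)^{-3/2}$. To show that this is sharp we need a statistic which increases under rotations and has fluctuations of order only $n^{3/4}$.

Number the leaves $0,\dots,n$ from left to right. Give the label $i$ to the internal node which separates the leaves $i-1$ and $i$. For a leaf $x$ and an integer $s\ge1$ define
\begin{align*}
\rho_x(s)&=\#\{i\in(x-s,x]:x\text{ is in the right subtree of }i\},\\
\lambda_x(s)&=\#\{j\in(x,x+s]:x\text{ is in the left subtree of }j\}.
\end{align*}
Put $\kappa(s)=n^{1/8}s^{3/8}$. For a constant $K$, let $\CG$ be the set of trees such that
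\[
\rho_x(s)\le\tfrac K2\kappa(s)\quad\text{and}\quad\lambda_x(s)\le\tfrac K2\kappa(s)\qquad\text{for all }x,s.
\]

\begin{lemma}\label{lem:good}
There is an absolute constant $K$ for which $|\CG|\ge\frac34\Cat_n$ for all $n$.
\end{lemma}

The proof is given in Appendix \ref{sec:appA}. We fix such a $K$ from now on.

A rotation enlarges the set of leaves to the right below one node, shrinks the set of leaves to the left below another, and changes no other such set. So $\rho_x(s)$ does not decrease and $\lambda_x(s)$ does not increase in the Tamari order. Consequently $\CG$ is \textit{order-convex}: it contains every tree lying between two of its elements.

A \textit{subtree} consists of a vertex and all its descendants. For a subtree $\sigma$ let $|\sigma|$ be its number of leaves, and let $\dep(\sigma)$ be the mean distance from its root to its leaves. In a tree of $\CG$,
\begin{equation}\label{ancestors}
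\text{every leaf has at most $K\kappa(s)$ ancestors whose subtree has at most $s$ leaves.}
\end{equation}
Indeed, all these ancestors are counted by $\rho_x(s)+\lambda_x(s)$. In particular,
\begin{equation}\label{depth}
\dep(\sigma)\le K\kappa(|\sigma|)\qquad\text{for every subtree }\sigma.
\end{equation}
Denote by $L_v$ and $R_v$ the left and right subtrees of an internal node $v$. Our statistic is
\begin{equation}\label{Phi}
\Phi(T)=\sum_v\bigl(H(R_v)-H(L_v)\bigr),\qquad H(\sigma)=\dep(\sigma)+14K\kappa(|\sigma|).
\end{equation}

\begin{lemma}\label{lem:increment}
If $T\in\CG$ and $T'$ is obtained from $T$ by a rotation, then $\Phi(T')\ge\Phi(T)+2$.
\end{lemma}

\begin{proof}
Let the rotation replace $((T_1,T_2),T_3)$ with $(T_1,(T_2,T_3))$. Write $a,b,c$ for the numbers of leaves of $T_1,T_2,T_3$, and put $s=a+b+c$.

The two nodes which take part in the rotation change $\Phi$ by
\begin{equation}\label{local}
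H((T_1,T_2))+H((T_2,T_3))-2H(T_2).
\end{equation}
By \eqref{depth},
\[
\dep((T_1,T_2))-\dep(T_2)=1+\frac a{a+b}\bigl(\dep(T_1)-\dep(T_2)\bigr)\ge1-Ka\,\frac{\kappa(a+b)}{a+b}.
\]
By concavity, $\kappa(a+b)-\kappa(b)\ge\frac38a\,\kappa(a+b)/(a+b)$. Since $14\cdot\frac38-1>4$ and $\kappa(t)/t$ decreases,
\[
H((T_1,T_2))-H(T_2)\ge1+4Ka\,\frac{\kappa(s)}s.
\]
The same bound holds for $(T_2,T_3)$, with $c$ in place of $a$. So \eqref{local} is at least $2+4K(a+c)\kappa(s)/s$.

The only other terms of \eqref{Phi} that change are the terms $\pm H(\sigma)$ for subtrees $\sigma$ containing all of $T_1,T_2,T_3$. In such a subtree the leaves of $T_1$ move up by one, and the leaves of $T_3$ move down by one. Hence $H(\sigma)$ changes by $(c-a)/|\sigma|$. By \eqref{ancestors}, at most $K\kappa(2^{k+1}s)$ of these subtrees have $2^ks\le|\sigma|<2^{k+1}s$. Their total effect on $\Phi$ is therefore at most
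\[
(a+c)\sum_{k\ge0}\frac{K\kappa(2^{k+1}s)}{2^ks}
=\frac{2^{3/8}}{1-2^{-5/8}}\,K(a+c)\frac{\kappa(s)}s<4K(a+c)\frac{\kappa(s)}s
\]
in absolute value.
\end{proof}

\begin{lemma}\label{lem:variance}
For a uniform tree $T\in\CT_n$ we have $\BE[\Phi(T)^2\,\mathbf 1_{\CG}]\le Cn^{3/2}$.
\end{lemma}

\begin{proof}
Let $\CG'\supset\CG$ be the set of trees which satisfy \eqref{depth}. Exchange the two children of each internal node independently with probability $1/2$. This preserves the uniform law, the event $\CG'$ and the value of $H$ on every subtree. It multiplies the terms of the sum \eqref{Phi} by independent signs. Therefore
\[
\BE[\Phi^2\,\mathbf 1_{\CG'}]=\BE\Bigl[\mathbf 1_{\CG'}\sum_v\bigl(H(R_v)-H(L_v)\bigr)^2\Bigr]\le(15K)^2\,\BE\sum_\sigma\kappa(|\sigma|)^2.
\]
Cutting off a subtree leaves a tree with a marked leaf. So the mean number of subtrees with $s$ leaves is
\[
\frac{(n-s+2)\Cat_{s-1}\Cat_{n-s+1}}{\Cat_n}\le Cn^{3/2}s^{-3/2}(n-s+2)^{-1/2}.
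\]
It remains to note that $n^{7/4}\sum_{s=1}^{n+1}s^{-3/4}(n-s+2)^{-1/2}\le Cn^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tamari}]
By Lemmas \ref{lem:good} and \ref{lem:variance} and Chebyshev's inequality, at least half of all trees belong to $\CG$ and satisfy $|\Phi|\le Cn^{3/4}$. Hence some interval of length $1$ contains the values of $\Phi$ on at least $c\Cat_nn^{-3/4}$ trees of $\CG$.

These trees form an antichain. Indeed, two distinct comparable trees of $\CG$ are joined by a sequence of rotations inside $\CG$, by order-convexity. So their values of $\Phi$ differ by at least $2$, by Lemma \ref{lem:increment}. This proves the lower bound.

For the upper bound, consider a tree with a marked leaf at depth $h$. Record the branch leading to this leaf as a word of length $h$, writing $\sU$ for a right turn and $\sD$ for a left turn. List the subtrees hanging to the left of the branch from top to bottom, and then those hanging to the right. This gives a bijection between marked trees of depth $h$ and pairs consisting of a word of length $h$ and an ordered forest of $h$ binary trees with $n-h$ internal nodes in total. The number of such forests is
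\[
F(n,h)=\frac h{2n-h}\binom{2n-h}n\le C\,2^{2n-h}\,h\,n^{-3/2}\ee^{-ch^2/n}.
\]

For a fixed forest, replacing a factor $\sD\sU$ with $\sU\sD$ is a rotation of the tree. Thus, for each forest and each final height $k$, the words which give a tree in an antichain $A\subset\CT_n$ form an antichain of paths from $0$ to $k$. Corollary \ref{cor:box} yields
\[
(n+1)|A|\le\sum_{h=1}^nF(n,h)\sum_kw(h,k)\le C4^nn^{-3/2}\sum_{h\ge1}h^{-1/2}\ee^{-ch^2/n}\le C4^nn^{-5/4}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The orders of the widths of all three Catalan lattices are now known. Relative to $\Cat_n$ they are $n^{-1/2}$ for noncrossing partitions, $n^{-3/4}$ for the Tamari lattice and $n^{-3/2}$ for the Dyck lattice.

Two questions remain open. The first is whether $\CD_n$ is exactly Sperner. Our method passes to a scaling limit and cannot detect an error of smaller order than the width. The second is whether $n^{9/4}4^{-n}\wid(\CT_n)$ converges. The statistic \eqref{Phi} suggests that a limit would be described by a variational problem on the continuum random tree with Brownian labels, but we have not proved anything in this direction.

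The proof of Proposition \ref{prop:efron} uses, apart from convexity, only that the Hessian of the potential has non-positive off-diagonal entries and non-negative column sums. We therefore expect the method of Section \ref{sec:dyck} to apply to other intervals of Young's lattice and to families of non-crossing paths.

\appendix
\section{Counting ancestors in a random tree}\label{sec:appA}

Here we prove Lemma \ref{lem:good}. Encode a leaf by the empty word, and a tree $(L,R)$ by the word $\operatorname{enc}(L)\,\sU\operatorname{enc}(R)\,\sD$. This is a bijection from $\CT_n$ onto the Dyck paths of length $2n$, and node $i$ corresponds to the $i$-th letter $\sU$.

A leaf $x\ge1$ is in the right subtree of node $i\le x$ exactly when the $i$-th letter $\sU$ is still unmatched just after the $x$-th one. Consider the factor which starts at the first letter counted by $\rho_x(s)$ and ends at the $x$-th letter $\sU$. It rises by exactly $\rho_x(s)$. It contains at most $s$ letters $\sU$, so its length is at most $2s$.

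By the cycle lemma, a uniform Dyck path followed by $\sD$ is a cyclic shift of a uniform word $\omega$ with $n$ letters $\sU$ and $n+1$ letters $\sD$. The height change of $\omega$ over a block of $2^k$ consecutive positions has mean in $[-1,0]$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, it exceeds $1+K_1\kappa(2^k)$ in absolute value with probability at most
\[
2\exp\bigl(-\tfrac12K_1^2(n/2^k)^{1/4}\bigr).
\]
There are at most $3n/2^k$ dyadic blocks of length $2^k\le2n+1$. So for a large absolute constant $K_1$, with probability at least $7/8$ no dyadic block exceeds its bound.

A factor of the Dyck path consists of at most two factors of $\omega$. Each of these is a union of dyadic blocks, with at most two blocks of each length. On the above event, therefore,
\[
\rho_x(s)\le4\sum_{2^k\le2s}\bigl(1+K_1\kappa(2^k)\bigr)\le\tfrac K2\kappa(s)\qquad\text{for all }x,s,
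\]
with an absolute constant $K$. Reflecting the tree gives the same bound for $\lambda_x(s)$ with probability at least $7/8$, and the lemma follows.\qed

\section{Table of notation}\label{sec:appB}

\begin{center}
\begin{tabular}{p{0.17\textwidth}p{0.57\textwidth}l}
Symbol & Meaning & Defined in\\
\hline
$\CD_n$, $\CT_n$ & The Dyck and Tamari lattices & Section 1\\
$\Omega$, $\Omega_y$ & Paths with fixed endpoints; those with grid vector $y$ & Section \ref{sec:ribbon}\\
$W_i(z)$ & Lower bound for the number of moves visiting $z$ & \eqref{W}\\
$u(y)$ & Density of an upper order ideal on level $y$ & Lemma \ref{lem:ideal}\\
$\gamma$, $\mu_s$ & Gaussian density; its law on $\BR_+^d$ given the area & Section \ref{sec:gauss}\\
$\varphi_m$, $f$ & Densities of the area on the grid and under $\exc$ & Sections \ref{sec:gauss}, \ref{sec:dyck}\\
$\kappa$, $\CG$ & The bound on ancestor counts; trees obeying it & Section \ref{sec:tamari}\\
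$H$, $\Phi$ & Weight of a subtree; the monotone statistic & \eqref{Phi}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BB} Bernardi, O., Bonichon, N. Intervals in Catalan lattices and realizers of triangulations. \textit{J. Combin. Theory Ser. A} \textbf{116}, 55--75 (2009).

\bibitem{BV} Boldi, P., Vigna, S. The lattice of antichains of intervals: Dyck paths, level sets, and sweep dimension. arXiv:2610.41385 (2026).

\bibitem{CH} Canfield, E.\,R., Harper, L.\,H. Large antichains in the partition lattice. \textit{Random Structures Algorithms} \textbf{6}, 89--104 (1995).

\bibitem{Early} Early, E. Chain lengths in the Tamari lattice. \textit{Ann. Comb.} \textbf{8}, 37--43 (2004).

\bibitem{Efron} Efron, B. Increasing properties of P\'olya frequency functions. \textit{Ann. Math. Statist.} \textbf{36}, 272--279 (1965).

\bibitem{Engel} Engel, K. \textit{Sperner Theory}. Cambridge Univ. Press, 1997.

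\bibitem{Ferrari} Ferrari, L. Unimodality and Dyck paths. \textit{J. Combin. Math. Combin. Comput.} \textbf{87} (2013).

\bibitem{Hoeffding} Hoeffding, W. Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58}, 13--30 (1963).

\bibitem{Iglehart} Iglehart, D.\,L. Functional central limit theorems for random walks conditioned to stay positive. \textit{Ann. Probab.} \textbf{2}, 608--619 (1974).

\bibitem{Janson} Janson, S. Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas. \textit{Probab. Surv.} \textbf{4}, 80--145 (2007).

\bibitem{Kaigh} Kaigh, W.\,D. An invariance principle for random walk conditioned by a late return to zero. \textit{Ann. Probab.} \textbf{4}, 115--121 (1976).

\bibitem{KL} Kipnis, C., Landim, C. \textit{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{Lubell} Lubell, D. A short proof of Sperner's lemma. \textit{J. Combin. Theory} \textbf{1}, 299 (1966).

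\bibitem{McD} McDiarmid, C. On the method of bounded differences. In \textit{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 148--188.

\bibitem{Prekopa} Pr\'ekopa, A. On logarithmic concave measures and functions. \textit{Acta Sci. Math. (Szeged)} \textbf{34}, 335--343 (1973).

\bibitem{RY} Revuz, D., Yor, M. \textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{SU} Simion, R., Ullman, D. On the structure of the lattice of noncrossing partitions. \textit{Discrete Math.} \textbf{98}, 193--206 (1991).

\bibitem{Stanley} Stanley, R.\,P. Weyl groups, the hard Lefschetz theorem, and the Sperner property. \textit{SIAM J. Algebraic Discrete Methods} \textbf{1}, 168--184 (1980).

\bibitem{Stanton} Stanton, D. Unimodality and Young's lattice. \textit{J. Combin. Theory Ser. A} \textbf{54}, 41--53 (1990).

\bibitem{Yak} Yakubovich, Y. Growing integer partitions with uniform marginals and the equivalence of partition ensembles. arXiv:2303.14472 (2023).

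\end{thebibliography}
\end{document}
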